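\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bh}{\mathbf{h}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\pf}{\par\medskip\centerline{\bf Proof:}\medskip}
\newcommand{\epf}{\hfill$\square$\par\medskip}

\begin{document}

\title{Linearly degenerate systems of Jordan block type:\\
classification and the kinetic equation for soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delta-functional reductions of the kinetic equation for soliton gas are linearly
degenerate quasilinear systems with $n$ Jordan blocks of size $2\times2$. Ferapontov and
Pavlov proved that they are integrable. We find all linearly degenerate integrable systems
of this type. They are expressed explicitly through solutions of the $2\times 2$ matrix
Darboux system and depend on $4n(n-1)$ arbitrary functions of two variables; the soliton
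gas comes from strictly upper-triangular solutions. For the whole class we describe the
conservation laws and commuting flows, give a hodograph formula valid for arbitrary smooth
Cauchy data, and show that a solution stays smooth while it remains in a compact set where
the Jordan blocks do not degenerate. We also prove a converse to the result of Ferapontov
and Pavlov: the Jordan block structure forces El's equation for the effective velocities.

\bigskip

\noindent MSC: 35L60, 35Q83, 37K10, 37K25.

\bigskip

\noindent {\bf Keywords}: soliton gas, Jordan block, linear degeneracy, matrix Darboux
system, generalised hodograph formula, gradient catastrophe.
\end{abstract}

\section{Introduction}

We consider quasilinear systems
\begin{equation}\label{J}
r^i_t=v^ir^i_x+p^i\eta^i_x,\qquad \eta^i_t=v^i\eta^i_x,\qquad i=1,\dots,n,
\end{equation}
where $v^i$ and $p^i$ depend on $r=(r^1,\dots,r^n)$ and $\eta=(\eta^1,\dots,\eta^n)$. All
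functions are $C^\infty$, repeated indices are not summed, and
$\partial_i=\partial/\partial\eta^i$. System (\ref{J}) will be called
\begin{itemize}
\item {\it regular} if the $v^i$ are pairwise distinct and all $p^i\ne0$;
\item {\it linearly degenerate} if $v^i_{r^i}=0$ for all $i$;
\item {\it integrable} if it has $2n$ conservation laws whose densities have linearly
independent differentials.
\end{itemize}
The last property implies the integrability conditions of \cite{FP} (see Proposition 1
there), and for analytic regular systems it is equivalent to them \cite{AL}. Two systems
are {\it equivalent} if they are related by an invertible change of variables
\begin{equation}\label{equiv}
r^i\to R^i(r^i,\eta^i),\qquad \eta^i\to N^i(\eta^i).
\end{equation}

The motivating example comes from El's kinetic equation \cite{El,EK},
\begin{equation}\label{gas}
f_t+(sf)_x=0,\qquad
s(\eta)=S(\eta)+\int G(\mu,\eta)f(\mu)[s(\mu)-s(\eta)]\,d\mu .
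\end{equation}
For $f=\sum_i u^i\delta(\eta-\eta^i)$ it becomes
\begin{equation}\label{uv}
u^i_t=(u^iv^i)_x,\qquad \eta^i_t=v^i\eta^i_x,
\end{equation}
with the closure relation
\begin{equation}\label{clos}
v^i=\xi^i+\sum_{k\ne i}\epsilon^{ki}u^k(v^k-v^i),
\end{equation}
where $\xi^i=-S(\eta^i)$ and $\epsilon^{ki}=G(\eta^k,\eta^i)$. Pavlov, Taranov and El
\cite{PTE} brought this system to the form (\ref{J}). Ferapontov and Pavlov \cite{FP}
proved that it is integrable for any $S$ and $G$, and found its commuting flows, its
conservation laws and its solutions with $\eta^i_x\neq0$. They also noted that it is
linearly degenerate, and suggested that this should lead to good regularity properties.

Tsarev's theory \cite{Tsarev} has since been extended to non-diagonalisable systems.
Lorenzoni, Perletti and van Gemst \cite{LPG} established the generalised hodograph method
for Toeplitz blocks of any size. They showed that it gives all local solutions under a
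transversality condition and a further assumption which, for a $2\times2$ block, is linear
degeneracy. Arsie and Lorenzoni \cite{AL} treated analytic cyclic systems. These papers
characterise integrability by a nonlinear overdetermined system for the coefficients, but
do not describe its general solution. For one block which is not linearly degenerate,
integrable systems are governed by the mKP hierarchy \cite{XF}. Special families solvable
by quadratures were constructed in \cite{BKM}. The linearly degenerate case is of
particular interest because it contains all regular systems (\ref{J}) with a
Dubrovin--Novikov Hamiltonian structure \cite{VF}. Diagonal linearly degenerate integrable
systems were classified in \cite{F91} and depend on functions of one variable only. The
arbitrary kernel $G$ shows that the answer for (\ref{J}) must be different.

\medskip

Our answer is based on the matrix Darboux system \cite{ZM},
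\begin{equation}\label{D}
\partial_kB_{ij}=B_{ik}B_{kj},\qquad i,j,k\ \text{distinct},
\end{equation}
for $2\times2$ matrices $B_{ij}(\eta)$, $i\ne j$, and on its linear problem for columns
$\gamma_i(\eta)\in\mathbb R^2$,
\begin{equation}\label{L}
\partial_j\gamma_i=B_{ij}\gamma_j,\qquad i\ne j.
\end{equation}
Take $n+2$ solutions of (\ref{L}) and arrange them as the columns of $2\times(n+2)$
matrices $A_i(\eta)$, so that $\partial_jA_i=B_{ij}A_j$. Set
$$
\rho_i=(1,\ r^i),\qquad \sigma_i=(-r^i,\ 1)^T,\qquad \kappa_i=\rho_iA_i,
$$
and let $\hat\epsilon$ be the $n\times n$ matrix formed by the first $n$ entries of the
rows $\kappa_1,\dots,\kappa_n$. Where $\det\hat\epsilon\ne0$, the equations
$\kappa_i\bh=\kappa_i\bg=0$, $i=1,\dots,n$, determine vectors
$$
\bh=(u^1,\dots,u^n,1,0)^T,\qquad \bg=(g^1,\dots,g^n,0,1)^T .
$$
Since $A_i\bh$ and $A_i\bg$ are annihilated by $\rho_i$, they are multiples of $\sigma_i$.
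Define $U_i$, $v^i$, $X_i$ and $p^i$ by
\begin{equation}\label{vp}
\begin{array}{c}
A_i\bh=U_i\sigma_i,\qquad A_i\bg=v^iU_i\sigma_i,\\[2mm]
X_i=\bg-v^i\bh,\qquad p^i=U_i^{-1}\rho_i(\partial_iA_i)X_i .
\end{array}
\end{equation}
These formulae are rational in $r$ and make sense on the set
$$
\Omega=\{(r,\eta):\ \det\hat\epsilon\ne0,\ U_1\cdots U_n\ne0\}.
$$
The main results are as follows.

\begin{itemize}
\item Up to local equivalence, formulae (\ref{vp}) give all regular linearly degenerate
integrable systems (\ref{J}), and $n$ conservation laws already force integrability
(Theorem 1). The class depends on $4n(n-1)$ functions of two variables. The systems of
\cite{FP} correspond to strictly upper-triangular $B_{ij}$.

\item For every system (\ref{vp}) and arbitrary smooth initial data, the solution is given
by the hodograph formula $A_i\,(Z^1,\dots,Z^n,x,t)^T=\gamma_i$, where $Z^i_x=u^i$ and
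$\gamma_i$ solves a linear problem (Theorem 2). Neither analyticity nor transversality is
required.

\item No gradient catastrophe occurs while the solution stays in a compact subset of
$\Omega$ on which all $p^i\ne0$ (Theorem 3). The condition on $p^i$ cannot be omitted in
general.

\item Let the velocities $v^i(u,\eta)$ in (\ref{uv}) be arbitrary functions which tend to
distinct free velocities $\xi^i(\eta^i)$ as $u\to0$. If the system has the regular form
(\ref{J}), then the $v^i$ satisfy (\ref{clos}) with two-body kernels
$\epsilon^{ki}(\eta^k,\eta^i)$ (Theorem 4).
\end{itemize}

The use of the plane spanned by $\bh,\bg$ and of its `focal' vectors $X_i$ comes from the
theory of line congruences of Agafonov and Ferapontov \cite{AF}. A discrete version of
(\ref{D}) was interpreted in terms of nets in Grassmannians in \cite{ABS}.

\section{Matrix Darboux system}
\label{sec:D}

\subsection{Linear problem}

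We need a global version of a classical existence theorem \cite{Darboux}, with data on the
diagonal.

\medskip

\noindent{\bf Lemma 1.} Let $I$ be an open interval and let $B_{ij}$ solve (\ref{D}) on
$I^n$. For any smooth $\gamma^0_i:I\to\mathbb R^2$, system (\ref{L}) has a unique smooth
solution on $I^n$ with $\gamma_i(s,\dots,s)=\gamma_i^0(s)$.

\pf

The segment $\eta_{i,s}=(1-s)(\eta^i,\dots,\eta^i)+s\eta$, $0\le s\le1$, joins the diagonal
to $\eta$, and its $i$-th coordinate is constant. Hence any solution satisfies
\begin{equation}\label{Vol}
\gamma_i(\eta)=\gamma_i^0(\eta^i)+\sum_{j\ne i}(\eta^j-\eta^i)
\int_0^1(B_{ij}\gamma_j)(\eta_{i,s})\,ds .
\end{equation}
Put $|\eta|=\max|\eta^j-\eta^k|$, so that $|\eta_{i,s}|=s|\eta|$. On a compact cube the
integral operator in (\ref{Vol}) takes a function bounded by $|\eta|^m/m!$ to one bounded
by $M|\eta|^{m+1}/(m+1)!$. By the same estimate and induction, the derivatives of order $q$
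of the $m$-th term of the Neumann series are bounded by $C_qM_q^m|\eta|^{m-q}/(m-q)!$ for
$m\ge q$. Thus (\ref{Vol}) has a unique continuous solution, and this solution is smooth.

Let $E_{ij}=\partial_j\gamma_i-B_{ij}\gamma_j$. By (\ref{Vol}),
$\sum_{j\ne i}(\eta^j-\eta^i)E_{ij}=0$, and by (\ref{D}),
$$
\partial_kE_{ij}-\partial_jE_{ik}=B_{ik}E_{kj}-B_{ij}E_{jk}.
$$
The homotopy formula of the Poincar\'e lemma, applied to $\sum_{j\ne i}E_{ij}d\eta^j$ in the
hyperplane $\eta^i=const$, therefore gives
$$
E_{ij}(\eta)=\sum_{k\ne i,j}(\eta^k-\eta^i)\int_0^1
s\,(B_{ik}E_{kj}-B_{ij}E_{jk})(\eta_{i,s})\,ds .
$$
This is a homogeneous equation of the same Volterra type, so $E_{ij}=0$.
\epf

The matrices $B_{ji}^T$ also satisfy (\ref{D}). Hence Lemma 1 applies to the adjoint
problem for rows $H_i(\eta)$,
\begin{equation}\label{adj}
\partial_jH_i=H_jB_{ji},\qquad i\ne j.
\end{equation}
For any solution of (\ref{adj}) the form $\sum_iH_iA_i\,d\eta^i$ is closed, because
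$\partial_j(H_iA_i)=H_jB_{ji}A_i+H_iB_{ij}A_j$ is symmetric in $i,j$. We denote by
$\Psi(\eta)$ a local potential: $\partial_i\Psi=H_iA_i$.

\subsection{Construction of integrable systems}

Recall that $h_t=g_x$ is a conservation law of (\ref{J}) if and only if
\begin{equation}\label{cl}
g_{r^j}=v^jh_{r^j},\qquad g_{\eta^j}=v^jh_{\eta^j}+p^jh_{r^j},\qquad j=1,\dots,n.
\end{equation}

\noindent{\bf Proposition 1.} System (\ref{J}) with coefficients (\ref{vp}) is linearly
degenerate and integrable near every point of $\Omega$. It has the conservation laws
\begin{equation}\label{laws}
u^i_t=g^i_x,\qquad (\Psi\bh)_t=(\Psi\bg)_x,
\end{equation}
and $\det(\partial u/\partial r)\ne0$.

\pf

Note that $A_iX_i=0$ and $(\partial_{r^i}\rho_i)\sigma_i=1$. Differentiating
$\kappa_i\bh=\kappa_i\bg=0$ we find
\begin{equation}\label{kh}
\kappa_i\bh_{r^j}=-\delta_{ij}U_i,\qquad \kappa_i\bg_{r^j}=-\delta_{ij}v^iU_i,
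\end{equation}
$$
\kappa_i(\bg_{\eta^j}-v^j\bh_{\eta^j})=-\rho_i(\partial_jA_i)X_j=-\delta_{ij}p^iU_i;
$$
for $j\ne i$ we used $(\partial_jA_i)X_j=B_{ij}A_jX_j=0$. Thus the vectors
$\bg_{r^j}-v^j\bh_{r^j}$ and $\bg_{\eta^j}-v^j\bh_{\eta^j}-p^j\bh_{r^j}$ are annihilated by
all $\kappa_i$. Their last two entries vanish and $\det\hat\epsilon\neq0$, so they are
zero. This is (\ref{cl}) for $u^i,g^i$. By (\ref{kh}), $\partial u/\partial r$ is
invertible. Differentiating $A_iX_i=0$ in $r^i$ gives $v^i_{r^i}U_i=0$, which is linear
degeneracy.

For any row $\Psi(\eta)$ we now have, on solutions,
\begin{equation}\label{Psi}
(\Psi\bh)_t-(\Psi\bg)_x=-\sum_i\eta^i_x\,(\partial_i\Psi)X_i ,
\end{equation}
and this vanishes when $\partial_i\Psi=H_iA_i$. Fix a point of $\Omega$. By Lemma 1 on a
small cube centred at its $\eta$-coordinate, for each $k$ we can choose $H_i$ and $\Psi$ so
that $H_i\sigma_i=\delta_{ik}$ and $\Psi=0$ at this point. There
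$d(\Psi\bh)=U_k\,d\eta^k$. These $n$ densities together with $u^1,\dots,u^n$ have
independent differentials.
\epf

\section{Classification}
\label{sec:class}

\noindent{\bf Theorem 1.} For a regular linearly degenerate system (\ref{J}) the following
conditions are locally equivalent:
\begin{itemize}
\item[(a)] the system is integrable;
\item[(b)] it has $n$ conservation laws $u^i_t=g^i_x$ with
$\det(\partial u/\partial r)\ne0$;
\item[(c)] after a change $r^i\to R^i(r^i,\eta^i)$, it is given by (\ref{vp}) for some
solution of the matrix Darboux system (\ref{D}).
\end{itemize}
The entries of $\bh$ and $\bg$ in (c) can be taken to be the densities and fluxes from (b).

\pf

Clearly (a) implies (b), and (c) implies (a) by Proposition 1. Assume (b), form $\bh,\bg$
from the given conservation laws, and put $X_i=\bg-v^i\bh$. The vectors
$\bh,\bg,\bh_{r^1},\dots,\bh_{r^n}$ are a basis of $\mathbb R^{n+2}$. Cross-differentiating
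(\ref{cl}) and using $v^j_{r^j}=0$, we see that every conserved density satisfies
\begin{equation}\label{hh}
h_{r^jr^j}=b_jh_{r^j},\qquad h_{r^jr^k}=a_{jk}h_{r^j}+a_{kj}h_{r^k},\quad j\ne k,
\end{equation}
where $b_j=(v^j_{\eta^j}-p^j_{r^j})/p^j$ and $a_{jk}=v^j_{r^k}/(v^k-v^j)$.

\medskip

\noindent{\bf Step 1: the planes $P_i$.} Define rows $\kappa_i$ by
$\kappa_i\bh=\kappa_i\bg=0$ and $\kappa_i\bh_{r^j}=\delta_{ij}$. Evaluating on the above
basis and using (\ref{cl}), (\ref{hh}), we get $\partial_{r^j}\kappa_i=-a_{ij}\kappa_i$ for
$j\ne i$. We may therefore rescale $\kappa_i$ so that it depends on $r^i$ and $\eta$ only.
It still annihilates $\bh$, $\bg$ and $\bh_{r^j}$ for $j\ne i$, while
$\kappa_i\bh_{r^i}\ne0$. In particular, $\kappa_1,\dots,\kappa_n$ are linearly independent.

Let $P_i(\eta)$ be the space of rows that annihilate $X_i(r,\eta)$ for all $r$. The $n$
vectors
\begin{equation}\label{dX}
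X_i,\qquad \partial_{r^j}X_i=(v^j-v^i)\bh_{r^j}-v^i_{r^j}\bh\quad (j\ne i)
\end{equation}
are linearly independent, so $\dim P_i\le2$. On the other hand, linear degeneracy gives
$\partial_{r^i}X_i=0$. In the identity $\kappa_iX_i=0$ the first factor thus depends only
on $r^i$, and the second only on the other $r^j$ (for fixed $\eta$). Hence
$\kappa_i(r^i,\eta)\in P_i(\eta)$ for every $r^i$. The rows $\kappa_i$ and
$\partial_{r^i}\kappa_i$ are independent, because $\kappa_i\bh=0$ and
$(\partial_{r^i}\kappa_i)\bh=-\kappa_i\bh_{r^i}\ne0$. So $P_i$ is a plane, spanned by these
two rows.

An element of $P_i$ that annihilates some $X_j$, $j\ne i$, also annihilates $\bh$, and is
therefore a multiple of $\kappa_i$. It follows that
\begin{equation}\label{gp}
P_i\cap P_j=0,\qquad \kappa_i\notin P_j+P_k\qquad (i,j,k\ \text{distinct}).
\end{equation}
Indeed, an element of $P_i\cap P_j$ is a multiple of both $\kappa_i$ and $\kappa_j$. If
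$\kappa_i=\pi_j+\pi_k$ with $\pi_j\in P_j$, $\pi_k\in P_k$, then $\pi_jX_k=\pi_kX_j=0$, so
$\kappa_i$ would be a combination of $\kappa_j$ and $\kappa_k$.

\medskip

\noindent{\bf Step 2: dependence on $\eta$.} Differentiating $\kappa_i\bh=\kappa_i\bg=0$ in
$\eta^j$ and using (\ref{cl}) we obtain
\begin{equation}\label{key}
(\partial_j\kappa_i)X_j=-p^j\,\kappa_i\bh_{r^j}.
\end{equation}
Let $j\ne i$. The right-hand side vanishes, and $\partial_j\kappa_i$ does not depend on
$r^k$ for $k\ne i$. Hence $\partial_j\kappa_i$ annihilates the $n-1$ independent vectors
$X_j$ and $\partial_{r^k}X_j$, $k\ne i,j$. Their annihilator is three-dimensional, and it
contains $P_j$ and $\kappa_i\notin P_j$. Thus
\begin{equation}\label{par}
\partial_j\kappa_i\in P_j+\langle\kappa_i\rangle,\qquad j\ne i.
\end{equation}

\noindent{\bf Step 3: choice of $r^i$.} Fix three distinct nearby values of $r^i$, the first
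being its value at the base point. The corresponding rows $\kappa_i$ are pairwise
non-proportional. Choose a basis $\pi(\eta),\pi'(\eta)$ of $P_i$ such that $\pi$, $\pi'$,
$\pi+\pi'$ are proportional to these three rows. By (\ref{par}), modulo $P_j$ the operator
$\partial_j$ multiplies each of $\pi,\pi',\pi+\pi'$ by a scalar. As $P_i\cap P_j=0$, the
three scalars coincide. The matrix $A_i$ with rows $\pi,\pi'$ therefore satisfies
\begin{equation}\label{AA}
\partial_jA_i=B_{ij}A_j+c_{ij}A_i,\qquad j\ne i,
\end{equation}
with $2\times2$ matrices $B_{ij}(\eta)$ and scalars $c_{ij}(\eta)$.

Near the base point we can normalise $\kappa_i=\pi+R^i(r^i,\eta)\pi'$, and
$R^i_{r^i}\ne0$ by Step 1. Then
$\partial_j\kappa_i\equiv c_{ij}\kappa_i+(\partial_jR^i)\pi'$ modulo $P_j$, and (\ref{par})
gives $\partial_jR^i=0$ for $j\ne i$. So $r^i\to R^i$ is a transformation (\ref{equiv}).
After making it we have $\kappa_i=\rho_iA_i$.

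\medskip

\noindent{\bf Step 4: the Darboux equations.} Let $i,j,k$ be distinct. The compatibility of
(\ref{AA}) shows that $(\partial_kc_{ij}-\partial_jc_{ik})\kappa_i\in P_j+P_k$. By
(\ref{gp}), $\partial_kc_{ij}=\partial_jc_{ik}$. Thus $c_{ij}=\partial_j\log c_i$ for all
$j\ne i$, and replacing $A_i$ by $A_i/c_i$ we achieve $c_{ij}=0$. The compatibility
condition now reads
\begin{equation}\label{comp}
(\partial_kB_{ij}-B_{ik}B_{kj})A_j=(\partial_jB_{ik}-B_{ij}B_{jk})A_k .
\end{equation}
Both sides vanish because $P_j\cap P_k=0$. Since $A_j$ has rank two, this is (\ref{D}).

\medskip

\noindent{\bf Step 5: the coefficients.} The matrix
$\hat\epsilon\,\partial u/\partial r=(\kappa_i\bh_{r^j})$ is diagonal and invertible, so
$\det\hat\epsilon\ne0$. We have $A_i\bh=U_i\sigma_i$ with
$U_i=(\partial_{r^i}\kappa_i)\bh=-\kappa_i\bh_{r^i}\ne0$. The relation $A_iX_i=0$ is the
formula for $v^i$ in (\ref{vp}), and (\ref{key}) with $j=i$ is the formula for $p^i$.
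\epf

\section{Conservation laws and commuting flows}
\label{sec:cons}

In this section system (\ref{vp}) is assumed to be regular, and all statements are local.

\medskip

\noindent{\bf Proposition 2.} Every conservation law has the form
$(\Psi\bh)_t=(\Psi\bg)_x$, where $\partial_i\Psi=H_iA_i$ and the $H_i$ solve (\ref{adj}).

\pf

By (\ref{cl}) and (\ref{hh}), a conservation law $(h,g)$ is determined on a leaf
$\eta=const$ by the values of $h,g,h_{r^1},\dots,h_{r^n}$ at one point. Since
$\bh,\bg,\bh_{r^i}$ form a basis, $h=\Psi\bh$ and $g=\Psi\bg$ for a unique row
$\Psi(\eta)$. By (\ref{Psi}), $\partial_i\Psi\in P_i$, that is, $\partial_i\Psi=H_iA_i$.
Cross-differentiation gives
$(\partial_jH_i-H_jB_{ji})A_i=(\partial_iH_j-H_iB_{ij})A_j$, and (\ref{adj}) follows from
$P_i\cap P_j=0$.
\epf

\noindent{\bf Proposition 3.} Replace the last column of $A_i$ by any solution $\gamma_i$
of (\ref{L}), and denote by $w^i,q^i$ the resulting coefficients (\ref{vp}). The flows
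\begin{equation}\label{cJ}
r^i_\tau=w^ir^i_x+q^i\eta^i_x,\qquad \eta^i_\tau=w^i\eta^i_x
\end{equation}
obtained in this way commute with (\ref{J}) and with each other. Every commuting flow of
the form (\ref{cJ}) is one of them.

\pf

The densities in (\ref{laws}) do not involve the last column. By Proposition 1, any two of
our flows are therefore conservative in the same $2n$ coordinates $Y$, say
$Y_t=\Phi(Y)_x$ and $Y_\tau=\tilde\Phi(Y)_x$. Then
$Y_{t\tau}-Y_{\tau t}=([\Phi',\tilde\Phi']Y_x)_x$, which is zero because the matrices of
(\ref{J}) and (\ref{cJ}) commute.

Conversely, let (\ref{cJ}) commute with (\ref{J}). By \cite[Sections 2 and 3]{FP}, we have
$w^i_{r^i}=0$ and $w^i_{r^j}=a_{ij}(w^j-w^i)$, and $u$ is conserved by the flow:
$u_\tau=\tilde g_x$. Write $A_i=(A_i^0,\alpha_i,\beta_i)$, where $\alpha_i,\beta_i$ are the
last two columns, and set
$$
\gamma_i=w^i(A_i^0u+\alpha_i)-A_i^0\tilde g .
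$$
Then $\partial_{r^i}\gamma_i=0$, and
$\partial_{r^j}\gamma_i=(w^j-w^i)(a_{ij}U_i\sigma_i-A_i^0u_{r^j})$ for $j\ne i$. The last
factor vanishes, since the same calculation for the flow (\ref{J}) computes
$\partial_{r^j}\beta_i=0$. So $\gamma_i$ depends on $\eta$ only.

Let $\tilde A_i=(A_i^0,\alpha_i,\gamma_i)$, and let $\tilde X_i$ be the analogue of $X_i$
for (\ref{cJ}). By construction $\tilde A_i\tilde X_i=0$, which is the formula for $w^i$.
Identity (\ref{key}) for the flow (\ref{cJ}) reads
$\rho_i(\partial_j\tilde A_i)\tilde X_j=\delta_{ij}q^iU_i$. For $j=i$ this is the formula
for $q^i$. For $j\ne i$ it says that $\rho_i(\partial_j\gamma_i-B_{ij}\gamma_j)=0$ for all
$r^i$, which is (\ref{L}).
\epf

\noindent{\bf Remark.} Given the system and $u$, the planes $P_i$ are fixed. By (\ref{gp}),
the $A_i$ are then unique up to $A_i\to T_i(\eta^i)A_i$ with $T_i\in GL_2$. By Proposition
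2, another choice of $u$ replaces $\bh$ by $\Theta(\eta)\bh$, where
$\partial_j\Theta=H_jA_j$ and the rows of $H_j$ solve (\ref{adj}). This acts by
$$
A_i\to A_i\Theta^{-1},\qquad B_{ij}\to B_{ij}-A_i\Theta^{-1}H_j,
$$
which is the fundamental (binary Darboux) transformation of (\ref{D}). These ambiguities
involve functions of one variable only. On the other hand, Darboux's theorem
\cite[Livre III, Ch.~I, Th.~III]{Darboux} allows each $B_{ij}$ to be prescribed arbitrarily
on the coordinate $(\eta^i,\eta^j)$-plane through a point. By Lemma 1 the values of $A_i$
and $\partial_iA_i$ at this point are also arbitrary, so every solution of (\ref{D}) gives
regular systems. Hence, modulo (\ref{equiv}), the class depends on $4n(n-1)$ functions of
two variables.

\section{Generalised hodograph formula}
\label{sec:hod}

Let $B_{ij}$ and $A_i$ be defined on a product of open intervals. Regularity is not assumed
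in this section.

\subsection{Cauchy problem}

Let $(r_0,\eta_0):I\to\Omega$ be smooth initial data on an interval $I$. Choose $Z_0(x)$
with $Z_0'=u(r_0,\eta_0)$, and put $\bZ_0=(Z_0,x,0)^T$. For $y\in I^n$ set
$$
\eta(y)=(\eta_0^1(y^1),\dots,\eta_0^n(y^n)),\qquad
\tilde B_{ij}(y)=(\eta^j_0)'(y^j)\,B_{ij}(\eta(y)).
$$
The matrices $\tilde B_{ij}$ satisfy (\ref{D}) in the variables $y$, whether or not the
functions $\eta_0^j$ are invertible. By Lemma 1 the linear problem
\begin{equation}\label{Ly}
\partial_{y^j}\gamma_i=\tilde B_{ij}\gamma_j,\qquad
\gamma_i(x,\dots,x)=A_i(\eta_0(x))\,\bZ_0(x)
\end{equation}
has a unique solution on $I^n$. For $\bZ=(Z^1,\dots,Z^n,x,t)^T$ define
$$
F_i(y,\bZ)=A_i(\eta(y))\,\bZ-\gamma_i(y),\qquad
D_i=\partial_{y^i}F_i=(D_i^1,D_i^2)^T,
$$
and note that
\begin{equation}\label{dF}
\partial_{y^j}F_i=\tilde B_{ij}F_j,\qquad j\ne i.
\end{equation}

\noindent{\bf Theorem 2.} Near $I\times\{0\}$, the $2n$ equations
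\begin{equation}\label{hod}
A_i(\eta(y))\,\bZ=\gamma_i(y)
\end{equation}
determine smooth functions $y^i(x,t)$, $Z^i(x,t)$ with $y^i(x,0)=x$ and $Z(x,0)=Z_0(x)$.
The functions
\begin{equation}\label{sol}
\eta^i=\eta_0^i(y^i),\qquad r^i=-D_i^1/D_i^2
\end{equation}
solve the Cauchy problem. Conversely, any smooth $\Omega$-valued solution with these data
satisfies (\ref{hod}), (\ref{sol}) on each compact trapezoid with base in $I$ that contains
the backward characteristics of its points. Here $y^i$ is the foot of the $i$-th
characteristic, and $dZ=u\,dx+g\,dt$.

\pf

At $t=0$, $y=(x,\dots,x)$, $\bZ=\bZ_0(x)$ we have $F_i=0$. Differentiating in $x$ and using
(\ref{dF}) gives $D_i=-A_i\bh=-U_i\sigma_i$. By (\ref{dF}), the differential of $F$ in
$(Z,y)$ at a zero of $F$ is
\begin{equation}\label{Jac}
(\delta Z,\delta y)\mapsto (A_i^0\,\delta Z+D_i\,\delta y^i)_{i=1}^n ,
\end{equation}
where $A_i^0$ consists of the first $n$ columns of $A_i$. This map is invertible whenever
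$D_i=d_i\sigma_i$ with $d_i\ne0$ and $\det\hat\epsilon\ne0$: applying $\rho_i$ to an element
of the kernel gives $\hat\epsilon\,\delta Z=0$. So the implicit function theorem applies.

Define $r,\eta$ by (\ref{sol}), so that $D_i=d_i\sigma_i$ with $d_i=D_i^2$.
Differentiating (\ref{hod}) we get
$$
A_i\bZ_x+d_i\sigma_iy^i_x=0,\qquad A_i\bZ_t+d_i\sigma_iy^i_t=0 .
$$
Applying $\rho_i$ shows that $\bZ_x=\bh$ and $\bZ_t=\bg$. Hence $u_t=g_x$ and
\begin{equation}\label{yx}
d_iy^i_x=-U_i,\qquad y^i_t=v^iy^i_x .
\end{equation}
In particular $\eta^i_t=v^i\eta^i_x$. By (\ref{cl}), the equation $u_t=g_x$ then becomes
$\sum_ju_{r^j}(r^j_t-v^jr^j_x-p^j\eta^j_x)=0$. Since $\partial u/\partial r$ is invertible,
(\ref{J}) follows.

Conversely, take a smooth solution and define $y,Z$ as in the statement. Then
$\eta=\eta(y)$. Let a dot denote $\partial_t-v^i\partial_x$, the derivative along the
$i$-th characteristic. We have $\dot y^i=0$ and $\dot\bZ=X_i$. Since $A_iX_i=0$, equation
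(\ref{dF}) gives
$$
\dot F_i=\sum_{j\ne i}\dot y^j\tilde B_{ij}F_j,\qquad F_i|_{t=0}=0 .
$$
By Gronwall's inequality, $F=0$ on the trapezoid. Differentiating in $x$ gives
$U_i\sigma_i+D_iy^i_x=0$, which implies the formula for $r^i$.
\epf

\subsection{Absence of gradient catastrophe}

The next result is a Jordan block counterpart of the theorem of Rozhdestvenskii and
Sidorenko \cite{RS} on weakly nonlinear hyperbolic systems.

\medskip

\noindent{\bf Theorem 3.} Suppose that a smooth solution of (\ref{J}), (\ref{vp}) on
$\mathbb R\times[0,T)$, $T<\infty$, takes values in a compact set $K\subset\Omega$ on which
all $p^i\ne0$. Then it extends to a smooth solution in a neighbourhood of the line $t=T$.

\pf

The speeds are bounded, so (\ref{hod})--(\ref{yx}) hold in the whole strip, with
$D_i=d_i\sigma_i$ and $d_i\ne0$. We show that $d_i$ is bounded away from zero. By
(\ref{dF}), for $j\ne i$ the derivative
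$$
\partial_{y^j}D_i=(\partial_{y^i}\tilde B_{ij})F_j+\tilde B_{ij}\tilde B_{ji}F_i
$$
vanishes on the solution. Along the $i$-th characteristic we therefore have
$$
\dot D_i=\nu\,C_i,\qquad C_i=(\partial_iA_i)X_i=(C_i^1,C_i^2)^T,
$$
where $\nu=(\eta_0^i)'(y^i)$ is constant. Taking the second component, and then multiplying
by $\rho_i$, we obtain
\begin{equation}\label{dd}
\dot d_i=\nu\,C_i^2,\qquad d_i\,\dot r^i=-\nu\,p^iU_i .
\end{equation}
Since $d_i$, $p^i$ and $U_i$ do not vanish, $r^i$ is monotone along the characteristic.
Moreover,
$$
\frac{\dot d_i}{d_i}=-\frac{C_i^2}{p^iU_i}\,\dot r^i .
$$
Hence the variation of $\log|d_i|$ is at most
$\max_K|C_i^2/(p^iU_i)|\cdot\operatorname{diam}K$. Initially $d_i=-U_i$, so
$|d_i|\ge const>0$ throughout the strip.

By (\ref{yx}) the functions $y^i$ are Lipschitz, and so is $Z$. Thus $y$, $Z$, $D_i$ and
$r^i$ extend continuously to $t=T$, with $(r,\eta)\in K$ and $d_i\ne0$. The map (\ref{Jac})
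is then invertible on this line. The implicit function theorem continues the solution of
(\ref{hod}) smoothly across it, and the continuation solves (\ref{J}) by the proof of
Theorem 2.
\epf

\noindent{\bf Remark.} Linear degeneracy alone is not sufficient. For $n=1$ and
$A_1=\left(\begin{smallmatrix}-1&0&0\\0&1&\eta\end{smallmatrix}\right)$ we obtain
$r_t=\eta r_x+r\eta_x$, $\eta_t=\eta\eta_x$, and $\Omega$ is the whole plane. On the
invariant line $r=0$, where $p=0$, this is the Hopf equation, whose bounded solutions can
break.

\section{Kinetic equation for soliton gas}
\label{sec:gas}

\subsection{Triangular solutions of the Darboux system}

If all $B_{ij}$ are strictly upper-triangular, then $B_{ik}B_{kj}=0$, and (\ref{D}) only
says that $B_{ij}$ depends on $\eta^i$ and $\eta^j$. This explains why an arbitrary kernel
is compatible with integrability. Given $\xi^i(\eta^i)$ and $\epsilon^{ki}(\eta^k,\eta^i)$,
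take
$$
B_{ij}=\begin{pmatrix}0&\partial_j\epsilon^{ji}\\0&0\end{pmatrix},\qquad
A_i=\begin{pmatrix}
\epsilon^{1i}&\cdots&0&\cdots&\epsilon^{ni}&1&\xi^i\\
0&\cdots&1&\cdots&0&0&0\end{pmatrix},
$$
where the column $(0,1)^T$ is in position $i$. Then $U_i=u^i$, $g^i=u^iv^i$, the relation
$A_iX_i=0$ is (\ref{clos}), and
$$
r^i=-\frac1{u^i}\Big(1+\sum_{k\ne i}\epsilon^{ki}u^k\Big),\qquad
p^i=\frac1{u^i}\Big((\xi^i)'+\sum_{k\ne i}\partial_i\epsilon^{ki}\,u^k(v^k-v^i)\Big).
$$
This is the system of \cite{PTE,FP}. Problem (\ref{Ly}) is solved by one quadrature. The
second row of (\ref{hod}) becomes $Z^i=Z_0^i(y^i)$, so that $u^i=u^i_0(y^i)y^i_x$, and the
first row becomes
\begin{equation}\label{nn}
x+\xi^i(\eta^i_0(y^i))\,t=y^i-\sum_{k\ne i}\int_{y^i}^{y^k}
\epsilon^{ki}\big(\eta_0^k(s),\eta_0^i(y^i)\big)\,u_0^k(s)\,ds .
\end{equation}
When the $\eta_0^k$ are invertible, this is the solution found in \cite{FP}, whose
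arbitrary functions are $\mu^k=-u_0^k/(\eta_0^k)'$. Unlike that solution, (\ref{nn}) also
covers $\eta^k=const$. It is an $n$-stream version of the integral equations of generalised
hydrodynamics \cite{DSY,HD}.

In this case $C_i^2=0$, so $d_i$ is constant along characteristics by (\ref{dd}). For the
soliton gas, Theorem 3 therefore holds without the assumption $p^i\ne0$.

\subsection{Uniqueness of the closure relation}

Relation (\ref{clos}), also known as the collision rate ansatz, has been derived for
specific models, see e.g.\ \cite{El,Spohn}. We now show that it follows from the Jordan
block structure alone. For functions $\xi^i(\eta)$ with pairwise distinct values, put
$\alpha_{ij}=\partial_j\xi^i/(\xi^j-\xi^i)$.

\medskip

\noindent{\bf Theorem 4.} Let $v^i(u,\eta)$ be smooth for $0<u^k<\delta$ and $\eta$ in a
box, continuous up to the faces $u^k=0$, and let the values $\xi^i(\eta)=v^i(0,\eta)$ be
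pairwise distinct. Suppose that near each point with all $u^k>0$, system (\ref{uv}) can be
brought to the regular form (\ref{J}) with eigenvalues $v^i$. Then (\ref{clos}) holds with
smooth coefficients $\xi^i(\eta)$, $\epsilon^{ki}(\eta)$ satisfying
\begin{equation}\label{cond}
\partial_k\alpha_{ij}=\partial_j\alpha_{ik},\qquad
\partial_j\epsilon^{ki}=\alpha_{ij}(\epsilon^{kj}-\epsilon^{ki}),\qquad
i,j,k\ \text{distinct}.
\end{equation}
In particular, if $\xi^i=\xi^i(\eta^i)$, then $\epsilon^{ki}=\epsilon^{ki}(\eta^k,\eta^i)$.

Conversely, under conditions (\ref{cond}), system (\ref{uv}), (\ref{clos}) is of the form
(\ref{J}), (\ref{vp}) near any point where all $u^i\ne0$ and (\ref{clos}) is uniquely
solvable for $v$.

\pf

The covector $d\eta^i$ is a left eigenvector of (\ref{uv}) with eigenvalue $v^i$. In a
regular system such an eigenvector is unique up to a factor, so we may assume that the
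$\eta^i$ in (\ref{J}) are those of (\ref{uv}). Then $\det(\partial u/\partial r)\ne0$.
Relation (\ref{cl}) for $h=u^i$, $g=u^iv^i$ gives $u^iv^i_{r^i}=0$. Thus the system is
linearly degenerate, and Theorem 1 applies with
$$
X_i=\big(u^1(v^1-v^i),\ \dots,\ u^n(v^n-v^i),\ -v^i,\ 1\big)^T .
$$
The planes $P_i$ are locally constant in $u$, hence constant on the cube $0<u^k<\delta$.
The plane $P_i$ contains the $i$-th coordinate row $e_i$. Complete $e_i$ to a basis by a
row $m_i=(\epsilon^{1i},\dots,\epsilon^{ni},c,c')$ with $\epsilon^{ii}=0$. Then
$$
\sum_{k\ne i}\epsilon^{ki}u^k(v^k-v^i)-cv^i+c'=0,
$$
and $u\to0$ gives $c'=c\,\xi^i$. If $c=0$, restriction to the $u^k$-axis gives
$\epsilon^{ki}=0$ for all $k$, which is impossible. So we can take $c=1$. This is
(\ref{clos}), and its coefficients are smooth because $P_i$ depends smoothly on $\eta$.

By (\ref{AA}), $\partial_jm_i\in P_i+P_j$. Comparing the last two entries we find
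\begin{equation}\label{dm}
\partial_jm_i\equiv\alpha_{ij}(m_j-m_i)\mod \langle e_i,e_j\rangle .
\end{equation}
The $k$-th entry of (\ref{dm}) is the second condition in (\ref{cond}). Next, write
$A_i=T_i(\eta)\binom{m_i}{e_i}$. The rows of $\partial_jA_i$ lie in $P_j$, and
$P_i\cap P_j=0$. Hence (\ref{dm}) and $\partial_je_i=0$ give
$\partial_j\log|\det T_i|=\alpha_{ij}$, which implies the first condition. If
$\xi^i=\xi^i(\eta^i)$, then $\alpha_{ij}=0$, so $\partial_j\epsilon^{ki}=0$ for
$j\ne i,k$.

Conversely, assume (\ref{cond}). Choose $\ell_i>0$ with
$\partial_j\log\ell_i=\alpha_{ij}$ for $j\ne i$. The first condition in (\ref{cond}) is
Tsarev's semi-Hamiltonian property, and is equivalent to
$\partial_k\alpha_{ij}=\alpha_{ij}\alpha_{jk}+\alpha_{ik}\alpha_{kj}-\alpha_{ij}\alpha_{ik}$
\cite{Tsarev}. Together with the second condition this gives
$$
\partial_k(\ell_i\alpha_{ij}\epsilon^{ij})
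=\ell_i(\alpha_{ik}\alpha_{kj}\epsilon^{ij}+\alpha_{ij}\alpha_{jk}\epsilon^{ik}),
$$
which is symmetric in $j,k$. We can therefore define $\epsilon^{ii}$ by
$\partial_j(\ell_i\epsilon^{ii})=\ell_i\alpha_{ij}\epsilon^{ij}$, $j\ne i$. Put
$m_i=(\epsilon^{1i},\dots,\epsilon^{ni},1,\xi^i)$. Then
$\partial_j(\ell_im_i)\equiv\ell_i\alpha_{ij}m_j$ modulo $e_j$, so the matrices $A_i$ with
rows $\ell_im_i$ and $e_i$ satisfy $\partial_jA_i=B_{ij}A_j$. Their row spaces pairwise
meet in zero, because $\xi^i\ne\xi^j$. Hence (\ref{comp}) yields (\ref{D}).

Finally, set $r^i=-\ell_i(1+\sum_k\epsilon^{ki}u^k)/u^i$. Then $A_i\bh=u^i\sigma_i$, and the
matrix of the linear system (\ref{clos}) is
$-\operatorname{diag}(\ell)^{-1}\hat\epsilon\operatorname{diag}(u)$. Thus
$(r,\eta)\in\Omega$. The two rows of $A_iX_i=0$ are (\ref{clos}) and $g^i=u^iv^i$, so
Proposition 1 identifies the two systems.
\epf

\noindent{\bf Example.} For any constant $c$, conditions (\ref{cond}) are satisfied by
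$$
\xi^i=\eta^i+c\sum_l\eta^l,\qquad
\epsilon^{ki}=\frac1{\eta^k-\eta^i}\prod_{l\ne k}|\eta^k-\eta^l|^{-c},
$$
for which $\alpha_{ij}=c/(\eta^j-\eta^i)$. If $c\ne-1$, the system is regular for small
$u^i>0$. If also $c\ne0$ and $n\ge2$, it is not equivalent to a reduction of (\ref{gas}).
Indeed, the ratio $\theta$ of two densities $h$ with flux $v^ih$ satisfies
$\theta_t=v^i\theta_x$, so it is a function of $\eta^i$. Thus $u^i$ is determined by the
system up to such a factor. The functions $\xi^i(\eta)$ are then determined by $P_i$, and
the property $\partial_j\xi^i\ne0$, $j\ne i$, is invariant under (\ref{equiv}).

\section{Concluding remarks}

The classification obtained here is local and concerns blocks of size $2\times2$. Two
questions remain open.

\begin{itemize}
\item For larger Toeplitz blocks, the natural class to consider is the one singled out in
\cite{LPG}. It would be interesting to know whether it is also governed by a matrix Darboux
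system. The proof of Theorem 1 does not apply directly, since it relies on the first
equation in (\ref{hh}), which is specific to $2\times2$ blocks.

\item Theorem 4 determines the closure of a kinetic equation on finite sums of
delta-functions. Extending this characterisation of (\ref{gas}) to general distributions
$f$ requires continuity assumptions on the map $f\mapsto s$, which we have not studied.
\end{itemize}

\end{document}
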